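\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Rel{\mathcal{R}}
\newcommand\M{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\title{Elliptic curves and realization spaces of hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A combinatorial $(n,k)$-hypersimplex is a polytope with the face lattice of
the slice of the $n$-cube at height $k$. We determine the projective
realization spaces of these polytopes in all remaining cases, that is, for
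$3\le k\le n-3$. The space is independent of $k$, of pure dimension $n+1$, and
contractible, but it is not a topological manifold. Every realization is a
limit of realizations built from $n$ disjoint arcs on a real elliptic curve.
The Zariski closure of the space is birational to the moduli space
$\M_{1,n+1}$, and so there is no rational parametrization for $n\ge10$. We
also classify the psd minimal hypersimplices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The realization spaces of hypersimplices}

The \Defn{projective realization space} of a polytope $P$ is the space of all
labelled polytopes with the face lattice of $P$, modulo admissible projective
transformations. The question of its dimension goes back to Legendre;
see~\cite{RSZ}. For $3$-polytopes and for simple or simplicial polytopes it is
answered by counting coordinates and incidences. In general, the theorems of
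Mn\"ev~\cite{Mnev} and Richter-Gebert~\cite{RG} rule out any such simple
picture, and even classical examples are poorly understood. For the $24$-cell,
Rastanawi, Sinn, and Ziegler~\cite{RSZ} found points where the realization
space is not smooth. They left open whether it has pure dimension and whether
it is a topological manifold.

We answer these questions for the \Defn{hypersimplices}
\[
    \Delta_{n,k} \ = \ \{x\in[0,1]^n : x_1+\dots+x_n=k\}.
\]
The vertices of $\Delta_{n,k}$ correspond to the $k$-subsets $I\subseteq[n]$.
For $2\le k\le n-2$ its facets are $F_i=\{x_i=0\}$ and $G_i=\{x_i=1\}$, and we
write $\Rel_{n,k}$ for its projective realization space. Each vertex lies on
one facet more than in a simple polytope, so $\Rel_{n,k}$ is given by
$\binom nk$ equations in only $(n-1)^2$ parameters.

Grande, Padrol, and Sanyal~\cite[Theorems~1.4 and~4.4]{GPS} proved that
$\Rel_{n,2}\cong\Rel_{n,n-2}$ is an open cube of dimension $\binom{n-1}{2}$.
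For the other values of $k$ they obtained the bound
$\dim\Rel_{n,k}\le\binom{n-1}{2}$, and they left open whether $\Rel_{n,k}$ is
connected and whether it has components of different dimensions. Our first
result covers all of these cases.

\begin{thm}\label{thm:main}
    Let $3\le k\le n-3$. Then $\Rel_{n,k}$ is contractible and of pure
    dimension $n+1$, and it is not a topological manifold. Up to rational
    equivalence, it does not depend on $k$.
\end{thm}

Behind this is a formula for all realizations. Given nonzero numbers $r_{ab}$
for $a\ne b$ in $[n]$, let $S_k(r)$ be the matrix with rows
$f_1,\dots,f_n,g_1,\dots,g_n$, columns indexed by the $k$-sets $I$, and
entries
\begin{equation}\label{eqn:S}
    f_i(I) \ = \ \prod_{j\in I\setminus i} r_{ij} \quad (i\in I),
    \qquad\qquad
    g_i(I) \ = \ \prod_{j\in I} r_{ji}^{-1} \quad (i\notin I).
\end{equation}
All other entries are zero. For $r\equiv1$ this is the slack matrix of
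$\Delta_{n,k}$.

\begin{thm}\label{thm:eq}
    Let $3\le k\le n-3$. Up to positive row and column scalings, the slack
    matrices of combinatorial $(n,k)$-hypersimplices are precisely the
    matrices $S_k(r)$, where $r$ is a positive solution of
    \begin{equation}\label{eqn:cubic}
        r_{ab}\,r_{bc}\,r_{ca} + r_{ac}\,r_{cb}\,r_{ba} \ = \ 2
        \qquad\text{for all distinct } a,b,c\in[n].
    \end{equation}
    Two solutions $r,r'$ give the same point of $\Rel_{n,k}$ if and only if
    $r'_{ab}=r_{ab}\lambda_a/\lambda_b$ for some $\lambda\in\R^n_{>0}$.
\end{thm}

\subsection{Elliptic hypersimplices}

The system~\eqref{eqn:cubic} is still heavily overdetermined. Its solutions
come from the following construction. Let $E$ be an elliptic curve over $\R$.
The group $E(\R)$ consists of one or two circles, and we identify its identity
component with $\R/\omega\Z$. Choose $\eta>0$ and $z_1,\dots,z_n\in E(\R)$
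such that the closed arcs $[z_i-\eta,z_i]$ are pairwise disjoint. For a
$k$-set $I$, consider the divisor
\[
    H_I \ = \ \sum_{i\in I}\,(z_i-\eta) \ + \ \sum_{i\notin I}\,(z_i),
\]
which selects one endpoint of each arc. By Abel's theorem all $H_I$ are
linearly equivalent. Hence they are points of one complete linear system
$|H|\cong\R\mathrm{P}^{n-1}$.

\begin{thm}\label{thm:elliptic}
    Let $3\le k\le n-3$. The points $H_I$ are the vertices of a combinatorial
    $(n,k)$-hypersimplex in $|H|$. Its facet hyperplanes consist of the
    divisors containing $z_i$ and $z_i-\eta$, respectively. The hypersimplices
    obtained in this way form a dense open subset of $\Rel_{n,k}$.
\end{thm}

We call them \Defn{elliptic hypersimplices}. In dual terms, the combinatorics
of $\Delta_{n,k}$ forces the $2n$ facet normals of a general realization onto
an elliptic normal curve of degree $n$. This determines the birational type of
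$\Rel_{n,k}$. Let $\M_{1,N}$ be the moduli space of smooth complex curves of
genus one with $N$ marked points.

\begin{cor}\label{cor:bir}
    For $3\le k\le n-3$, the complex Zariski closure of $\Rel_{n,k}$ is
    irreducible and birational to $\M_{1,n+1}$. It is rational for $n\le9$ and
    not unirational for $n\ge10$.
\end{cor}

Modular curves and elliptic modular surfaces are known to occur as realization
spaces of matroids designed to encode the group law of a plane
cubic~\cite{BR,KR,Baker}. Here the curve appears without being built in. On
the way we show that $\Rel_{n,k}$ is homeomorphic to a cone $U_n$ defined by
quadrics in $\binom{n-1}{2}$ variables. A cone of this kind was found by
Lekili and Polishchuk~\cite{LP} as a moduli space of possibly singular
$n$-pointed curves of genus one; see also Smyth~\cite{Smyth} and
Stevens~\cite{Stevens}. Their picture guided Sections~\ref{sec:cone}
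and~\ref{sec:elliptic}, and $U_n$ should be thought of as the set of real
points of their cone, but our proofs do not use this. For elliptic
hypersimplices, the entries of~\eqref{eqn:S} are products of quotients of sigma
functions, like the coefficients of Ruijsenaars' difference
operators~\cite{Ruij}.

\subsection{Psd rank and extension complexity}

A $d$-polytope is \Defn{psd minimal} if it is a projection of an affine
section of the cone of positive semidefinite matrices of size $d+1$, the
smallest possible size~\cite{GRT}. The psd minimality of $\Delta_{n,k}$ was
part of the motivation for~\cite{GPS}. We find all realizations with this
property. For $q>0$ let
\[
    \Delta_{n,k}(q) \ := \ \conv\{\, e_{i_1}+q\,e_{i_2}+\dots+q^{k-1}e_{i_k}
    \ : \ 1\le i_1<\dots<i_k\le n \,\}.
\]

\begin{thm}\label{thm:psd}
    Let $2\le k\le n-2$. A combinatorial $(n,k)$-hypersimplex is psd minimal
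    if and only if, after relabelling $[n]$, it is projectively equivalent to
    $\Delta_{n,k}(q)$ for some $q>0$.
\end{thm}

Theorem~\ref{thm:elliptic} also supplies the density statement that was missing
for~\cite[Conjecture~2]{GPS} on the extension complexity of generic
hypersimplices; see Corollary~\ref{cor:FG}.

\subsection{Structure of the paper}

In Section~\ref{sec:slack} we attach invariants to the octahedral faces of a
realization and prove Theorem~\ref{thm:eq}. In Section~\ref{sec:cone} we
recover a plane cubic from a solution of~\eqref{eqn:cubic}, which leads to the
cone $U_n$ and to the topological statements. Section~\ref{sec:elliptic} treats
the smooth cubics and their degenerations. It contains the proofs of
Theorems~\ref{thm:main} and~\ref{thm:elliptic} and of Corollary~\ref{cor:bir}.
Theorem~\ref{thm:psd} is proved in Section~\ref{sec:psd}.

\section{Slack matrices and octahedral faces}\label{sec:slack}

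In this section $2\le k\le n-2$. Throughout the paper, $a,b,c,d,d'$ denote
distinct elements of $[n]$, and $Kab$ stands for $K\cup\{a,b\}$.

We begin with functions on triples. An alternating real function $m$ on ordered
triples is a \Defn{cocycle} if $m_{abc}-m_{abd}=m_{bcd}-m_{acd}$.
Equivalently, $m=\delta\mu$ for an antisymmetric $\mu$, where
$(\delta\mu)_{abc}=\mu_{ab}+\mu_{bc}+\mu_{ca}$. Here $\mu$ is unique up to
adding $\lambda_a-\lambda_b$. The \Defn{third differences} of a function $h$ on
triples are the sums $\sum_{i,j,l\in\{0,1\}}(-1)^{i+j+l}h_{a_ib_jc_l}$ for six
distinct indices $a_0,a_1,b_0,b_1,c_0,c_1$. They vanish if $h$ is a sum of
functions of two of its arguments. Part (i) below is a special case of a
classical fact from design theory~\cite{GJ}.

\begin{lem}\label{lem:triples}
    \begin{enumerate}
    \item[(i)] Let $n\ge5$. A symmetric function $h$ on triples has the form
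    $h_{abc}=u_{ab}+u_{bc}+u_{ca}$ with $u$ symmetric if and only if its third
    differences vanish. In this case $u$ is unique.
    \item[(ii)] If a cocycle $m$ takes only the values $\pm\kappa$, then the
    index set has a linear order such that $m_{abc}=\kappa$ whenever $a<b<c$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (i) For $n=5$, identify triples with their complements. Then $u\mapsto h$
    is given by the adjacency matrix of the Petersen graph, which is
    invertible. This also gives uniqueness for all $n$. For $n\ge6$ we may
    assume by induction that $h$ vanishes on the triples in $[n-1]$. The third
    differences then show that $h_{nbd}-h_{ncd}$ does not depend on $d$. Hence
    $u_{nb}:=\frac12(h_{nbc}+h_{nbd}-h_{ncd})$ does not depend on $c,d$, and
    $h_{nbc}=u_{nb}+u_{nc}$. Set $u=0$ on the pairs in $[n-1]$.

    (ii) Assume $\kappa\neq0$. Take any $a$ as the least element, and put
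    $b<c$ if $m_{abc}=\kappa$. Since
    $m_{bcd}=m_{abc}+m_{acd}+m_{adb}\ne3\kappa$, this relation has no directed
    triangle and is a linear order. The same formula gives $m_{bcd}=\kappa$
    for $b<c<d$.
\end{proof}

A \Defn{pattern matrix} is a complex matrix with the same rows, columns, and
zero entries as~\eqref{eqn:S}. By~\cite[Sections~2 and~3]{GMTW}, the slack
matrices of the realizations of $\Delta_{n,k}$ are, up to positive row and
column scalings, exactly the nonnegative pattern matrices of rank $n$, and two
realizations are projectively equivalent if and only if their slack matrices
differ by such scalings. We call all nonnegative pattern matrices of rank $n$
\Defn{slack matrices} and identify $\Rel_{n,k}$ with the space of their scaling
classes. The \Defn{dual} $S^*$ of a pattern matrix $S$ is obtained by
exchanging $f_i$ with $g_i$ and $I$ with $[n]\setminus I$. It is a pattern
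matrix for $\Delta_{n,n-k}$.

For a $(k-2)$-set $K$ and a $4$-set $A$ disjoint from $K$, the six vertices
$Kij$ with $i,j\in A$ form the \Defn{octahedral face} $(K;A)$. These faces
control the rank.

\begin{lem}\label{lem:octa}
    If the six columns of each octahedral face of a pattern matrix have rank
    at most $4$, then the matrix has rank $n$.
\end{lem}
\begin{proof}
    For a face $\Phi$ of $\Delta_{n,k}$, let $\langle\Phi\rangle$ be the span
    of its columns. If $\Phi'\subsetneq\Phi$, then some row vanishes on
    $\Phi'$ but not on $\Phi$. Hence $\dim\langle\Phi\rangle\ge\dim\Phi+1$. We
    prove equality by induction on $\dim \Phi$. It holds for simplices and
    octahedra. Any other face is a copy of $\Delta_{s,l}$ with $s\ge5$ and
    $2\le l\le s-2$, and by duality we may assume $l\le s-3$.

    Let $\Phi_1,\dots,\Phi_s$ be the $F$-facets of $\Phi$. Any two of them
    meet in a face of dimension $s-3$. So
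    $V=\langle\Phi_1\rangle+\langle\Phi_2\rangle$ has dimension at most
    $2(s-1)-(s-2)=s$. For $i\ge3$, the spaces $\langle\Phi_i\cap\Phi_1\rangle$
    and $\langle\Phi_i\cap\Phi_2\rangle$ are hyperplanes in
    $\langle\Phi_i\rangle$. They are distinct, because the row that defines
    $\Phi_1$ vanishes only on the first. Thus
    $\langle\Phi_i\rangle\subseteq V$. Every vertex of $\Phi$ lies in some
    $\Phi_i$, and so $\langle\Phi\rangle=V$.
\end{proof}

\begin{prop}\label{prop:suff}
    If $r$ is a positive solution of~\eqref{eqn:cubic}, then $S_k(r)$ is a
    slack matrix.
\end{prop}
\begin{proof}
    Restrict all rows to an octahedral face $(K;A)$. For $i\in A$, the row
    $f_i$ is a positive multiple of the function $\varphi_i$ with
    $\varphi_i(Kij)=r_{ij}$ and value $0$ at the vertices not containing $i$.
    Put $\varphi_c=0$ for $c\notin A$. The row $g_c$ vanishes for $c\in K$.
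    For $c\notin K$ it is a multiple of the function $\gamma_c$ with
    $\gamma_c(Kij)=1/(r_{ic}r_{jc})$ if $c\notin\{i,j\}$ and value $0$
    otherwise. We have
    \[
        2\gamma_c \ = \ \sum_{i\in A\setminus c}
        \frac{r_{ci}}{r_{ic}}\,\varphi_i \ - \ \varphi_c .
    \]
    Indeed, at $Kij$ with $c\notin\{i,j\}$ this is~\eqref{eqn:cubic}, and at
    $Kic$ both sides vanish. So the $g$-rows span a space of dimension at most
    $4$, and each of them is a combination of $f$-rows.

    The dual of $S_k(r)$ is a row scaling of $S_{n-k}(r^{\mathsf T})$, and the
    transpose $r^{\mathsf T}$ also solves~\eqref{eqn:cubic}. Hence each
    $f$-row is in turn a combination of $g$-rows, and Lemma~\ref{lem:octa}
    applies.
\end{proof}

For the converse, the key point is that an invariant of a triangular face does
not change when the triangle is moved parallel to itself.

\begin{prop}\label{prop:inv}
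    Let $S$ be a slack matrix. For a $(k-2)$-set $K$ and $a,b,c\notin K$, put
    $\varphi_{ab}=f_a(Kab)$ and
    \begin{equation}\label{eqn:R}
        R_{abc} \ := \ \frac{2\,\varphi_{ab}\varphi_{bc}\varphi_{ca}}
        {\varphi_{ab}\varphi_{bc}\varphi_{ca}+\varphi_{ac}\varphi_{cb}\varphi_{ba}}.
    \end{equation}
    Then $R_{abc}$ depends neither on $K$ nor on the scaling of $S$, and
    $\tau_{abc}:=\log(R_{abc}/R_{acb})$ is a cocycle. Moreover, there are
    constants $C_{ac}$ such that
    \begin{equation}\label{eqn:ratio}
        \frac{f_a(I)}{g_c(I)} \ = \ C_{ac}\prod_{b\in I\setminus a}R_{abc}
        \qquad\text{whenever } a\in I,\ c\notin I.
    \end{equation}
\end{prop}
\begin{proof}
    Write $R^K_{abc}$ for~\eqref{eqn:R} and $N_{abc}>0$ for its denominator.
    Clearly $R^K$ is invariant under scalings, $R^K_{abc}=R^K_{bca}$, and
    $R^K_{abc}+R^K_{acb}=2$.

    Fix an octahedral face $(K;A)$ with $A=\{a,b,c,d\}$. Its columns have rank
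    $4$. The rows $f_a,f_b,f_c$ have determinant $N_{abc}\neq0$ on the triangle
    $Kab,Kbc,Kca$, where $f_d$ vanishes. So the $f_i$ with $i\in A$ are
    independent on the face, and there $g_c=\sum_{i\in A}\lambda_if_i$.
    Evaluating at $Kic$ gives $\lambda_i=-\lambda_c\varphi_{ci}/\varphi_{ic}$
    for $i\neq c$. Hence
    \[
        g_c(Kab) \ = \ -\lambda_c\,\frac{N_{abc}}{\varphi_{ac}\varphi_{bc}}
        \qquad\text{and}\qquad
        \frac{f_a(Kab)}{g_c(Kab)} \ = \
        -\frac{\varphi_{ac}}{2\lambda_c\varphi_{ca}}\,R^K_{abc}.
    \]
    The same holds with $d$ in place of $b$, and therefore
    \begin{equation}\label{eqn:edge}
        \frac{f_a(Kab)}{g_c(Kab)}\Big/\frac{f_a(Kad)}{g_c(Kad)}
        \ = \ \frac{R^K_{abc}}{R^K_{adc}} .
    \end{equation}

    Now let $R^*$ denote the numbers~\eqref{eqn:R} for $S^*$ and the set
    $K^*=[n]\setminus(K\cup A)$. Applying~\eqref{eqn:edge} to $S^*$ shows that
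    the left-hand side of~\eqref{eqn:edge} also equals $R^*_{cba}/R^*_{cda}$.
    Thus the cyclically invariant quotient $\theta_{abc}=R^K_{abc}/R^*_{cba}$
    does not change when one index is replaced by the fourth element of $A$.
    It follows that $\theta_{abc}=\theta_{dbc}=\theta_{dac}=\theta_{bac}$. As
    $R^K_{abc}+R^K_{bac}=2=R^*_{cba}+R^*_{cab}$, we get $\theta_{abc}=1$.

    So $R^K_{abc}=R^*_{cba}$ for every $d\notin K\cup\{a,b,c\}$, and the
    right-hand side depends on $K$ and $d$ only through $K\cup d$. Hence
    $R^K_{abc}$ does not change when one element of $K$ is exchanged, and it is
    independent of $K$. On a $4$-set disjoint from $K$ we have
    $\tau=\delta\mu$ with $\mu_{ab}=\log(\varphi_{ab}/\varphi_{ba})$, so $\tau$
    is a cocycle. Finally,~\eqref{eqn:ratio} follows from~\eqref{eqn:edge} by
    exchanging the elements of $I\setminus a$ one at a time.
\end{proof}

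We call $R=(R_{abc})$ the \Defn{invariants} of the realization. They determine
it.

\begin{lem}\label{lem:unique}
    Two pattern matrices that satisfy~\eqref{eqn:ratio} with the same $R$, but
    possibly different constants, differ by row and column scalings. If both
    matrices are real or nonnegative, the scalings can be taken real or
    positive, respectively.
\end{lem}
\begin{proof}
    Let $\alpha_a(I)$ and $\beta_c(I)$ be the quotients of corresponding
    nonzero entries in the rows $f_a$ and $g_c$. Then
    $\alpha_a(I)/\beta_c(I)=B_{ac}$ does not depend on $I$. Choosing $I$ with
    $a,b\in I$ and $c,d\notin I$ gives $B_{ac}/B_{ad}=B_{bc}/B_{bd}$. Since
    $n\ge4$, these ratios have the form $\nu_d/\nu_c$, and so
    $B_{ac}=\lambda_a/\nu_c$. Thus $\alpha_a(I)/\lambda_a=\beta_c(I)/\nu_c$
    for all $a\in I$ and $c\notin I$. This common value is the scaling factor
    of the column $I$. All factors can be chosen as products of entries and
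    their inverses.
\end{proof}

Note that $S_k(r)$ satisfies~\eqref{eqn:ratio} with
$R_{abc}=r_{ab}r_{bc}r_{ca}$ for any nonzero complex $r$. For a positive
solution of~\eqref{eqn:cubic}, these numbers are the invariants~\eqref{eqn:R}.
Let
\[
    W_n \ := \ \{\,(r_{ab}r_{bc}r_{ca})_{a,b,c} \ : \ r>0
    \text{ solves~\eqref{eqn:cubic}}\,\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
    Let $S$ be a slack matrix with invariants $R$, and let
    $a_0,a_1,b_0,b_1,c_0,c_1$ be distinct. Since $3\le k\le n-3$, there is a
    $(k-1)$-set $J$ that contains $a_0,a_1$ and none of the other four
    indices. For $I=J\cup b_0$ and for $I=J\cup b_1$ we trivially have
    \[
        \sum_{i,l\in\{0,1\}}(-1)^{i+l}\log\frac{f_{a_i}(I)}{g_{c_l}(I)} \ = \ 0 .
    \]
    Subtracting the two equations and using~\eqref{eqn:ratio} shows that the
    third differences of $\log R$ vanish. The alternating part of $\log R$ is
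    the cocycle $\tau/2=\delta\mu$, whose third differences vanish as well. By
    Lemma~\ref{lem:triples}, the symmetric part equals $u_{ab}+u_{bc}+u_{ca}$
    for a unique symmetric $u$. Then $r_{ab}=\exp(u_{ab}+\mu_{ab})$ satisfies
    $R_{abc}=r_{ab}r_{bc}r_{ca}$, and hence~\eqref{eqn:cubic}. By
    Lemma~\ref{lem:unique}, $S$ is a scaling of $S_k(r)$. The only freedom in
    $r$ is the choice of $\mu$. Proposition~\ref{prop:suff} gives the converse.
\end{proof}

\begin{cor}\label{cor:W}
    For $3\le k\le n-3$, the invariants define a rational equivalence
    $\Rel_{n,k}\cong W_n$.
\end{cor}
\begin{proof}
    The map is a bijection and is rational by~\eqref{eqn:R}. For the inverse,
    put $\pi_{ab}=r_{ab}r_{ba}$. Then
    \[
        \frac{\pi_{ab}}{\pi_{cd}} \ = \ \frac{R_{abc}R_{bad}}{R_{cdb}R_{dca}}
        \qquad\text{and}\qquad
        \pi_{ab}\pi_{bc}\pi_{ca} \ = \ R_{abc}R_{acb}.
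    \]
    As $n\ge5$, all quotients and all cubes of the $\pi_{ab}$ are Laurent
    monomials in $R$. So are the numbers $r'_{an}=1$,
    $r'_{na}=\pi_{1n}^2\pi_{an}$, and $r'_{ab}=R_{abn}\pi_{1n}/\pi_{an}$ for
    $a,b<n$. They arise from $\pi_{1n}r$ by a substitution
    $r_{ab}\mapsto r_{ab}\lambda_a/\lambda_b$, so $S_k(r')$ is a scaling of
    $S_k(r)$.
\end{proof}

\section{Chord systems and a quadratic cone}\label{sec:cone}

Let $n\ge5$. Define $U_n$ as the set of cocycles $m$ for which there is a
symmetric $x$ with
\[
    m_{abc}^2 \ = \ x_{ab}+x_{bc}+x_{ca}.
\]
By Lemma~\ref{lem:triples}, $U_n$ is a cone defined by quadrics, and the
$x_{ab}=x_{ab}(m)$ are given by quadratic forms in $m$. We pass from $W_n$ to
$U_n$ through configurations of lines on a plane cubic.

A \Defn{chord system} consists of a monic real cubic polynomial $p(t)$, real
numbers $x_{ab}=x_{ba}$, and real polynomials $\ell_{abc}(t)=m_{abc}t+w_{abc}$
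that are alternating in $a,b,c$. We require that the slopes $m$ form a cocycle
and that
\begin{align}
    p(t)-\ell_{abc}(t)^2 \ &= \ (t-x_{ab})(t-x_{bc})(t-x_{ca}), \label{eqn:C1}\\
    \ell_{abc}(t)-\ell_{abd}(t) \ &= \ (m_{abc}-m_{abd})(t-x_{ab}). \label{eqn:C2}
\end{align}
By~\eqref{eqn:C2}, the point $Q_{ab}=(x_{ab},\ell_{abc}(x_{ab}))$ does not
depend on $c$. By~\eqref{eqn:C1}, the line $y=\ell_{abc}(x)$ meets the curve
$y^2=p(x)$ in $Q_{ab},Q_{bc},Q_{ca}$, counted with multiplicity. A chord system
is \Defn{reduced} if $p$ has no quadratic term. Comparing the coefficients of
$t^2$ in~\eqref{eqn:C1} then gives $m\in U_n$ and $x=x(m)$.

For a cocycle $m$ put $D(ab;cd)=m_{abc}-m_{abd}$. Then
\begin{equation}\label{eqn:sym}
    D(ab;cd) \ = \ -D(ba;cd) \ = \ -D(ab;dc) \ = \ -D(cd;ab).
\end{equation}
When $a,b,c,d$ are given, we abbreviate
\[
    D_1=D(ab;cd),\qquad D_2=D(bc;ad),\qquad D_3=D(ca;bd).
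\]
By~\eqref{eqn:sym}, exchanging $a$ and $b$ turns $(D_1,D_2,D_3)$ into
$(-D_1,-D_3,-D_2)$, and exchanging $c$ and $d$ turns it into $(-D_1,D_3,D_2)$.
Note also that an alternating function $h$ is determined by the differences
$h_{abc}-h_{abd}$, because
\begin{equation}\label{eqn:chain}
    2h_{abc} \ = \ (h_{abc}-h_{dbc})+(h_{dbc}-h_{dac})+(h_{dac}-h_{bac}).
\end{equation}

\begin{lem}\label{lem:star}
    Let $m$ be a cocycle and let $x$ be symmetric. Consider the relations
    \begin{equation}\label{eqn:star}
        D_1D_2=x_{ca}-x_{bd},\qquad D_2D_3=x_{ab}-x_{cd},\qquad
        D_3D_1=x_{bc}-x_{ad}
    \end{equation}
    for all $a,b,c,d$.
    \begin{enumerate}
    \item[(i)] They hold if $m_{abc}^2-x_{ab}-x_{bc}-x_{ca}$ is constant. In
    particular, they hold for every chord system.
    \item[(ii)] If they hold, and if $\ell$ is alternating with slopes $m$ and
    satisfies~\eqref{eqn:C2}, then~\eqref{eqn:C1} holds for some $p$.
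    \end{enumerate}
\end{lem}
\begin{proof}
    The three relations are cyclic shifts of each other in $a,b,c$. For (i),
    substituting $m_{acd}=m_{abd}+m_{bcd}-m_{abc}$ gives
    $m_{abc}^2+m_{acd}^2-m_{abd}^2-m_{bcd}^2=2D_1D_2$. By assumption the
    left-hand side is $2x_{ca}-2x_{bd}$.

    For (ii), write $t_{ab}=t-x_{ab}$. By~\eqref{eqn:C2},
    \[
        \ell_{abc}+\ell_{abd} \ = \ (\ell_{bca}-\ell_{bcd})+(\ell_{bda}-\ell_{bdc})
        \ = \ D_2t_{bc}+D_3t_{bd}.
    \]
    Multiplying by $\ell_{abc}-\ell_{abd}=D_1t_{ab}$ and
    using~\eqref{eqn:star}, we get
    \[
        \ell_{abc}^2-\ell_{abd}^2 \ = \
        t_{ab}\bigl((t_{bd}-t_{ca})t_{bc}+(t_{ad}-t_{bc})t_{bd}\bigr)
        \ = \ t_{ab}t_{bd}t_{da}-t_{ab}t_{bc}t_{ca}.
    \]
    So $\ell_{abc}^2+t_{ab}t_{bc}t_{ca}$ is the same for all triples.
\end{proof}

\begin{prop}\label{prop:U}
    Every $m\in U_n$ is the slope cocycle of a unique reduced chord system,
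    which depends polynomially on $m$.
\end{prop}
\begin{proof}
    Uniqueness follows from $x=x(m)$, \eqref{eqn:C2}, and~\eqref{eqn:chain}.
    For existence, define
    \[
        2w_{abc} \ := \ D_1D_2D_3-D_1x_{ab}-D_2x_{bc}-D_3x_{ca}.
    \]
    We check that this is independent of $d$. Let $D_i'$ be formed with $d'$
    in place of $d$, and put $u_i=D_i'-D_i$ and $\nu_j=m_{dd'j}$.
    By~\eqref{eqn:sym}, we have $u_1=\nu_b-\nu_a$, $u_2=\nu_c-\nu_b$, and
    $u_3=\nu_a-\nu_c$. By~\eqref{eqn:star},
    \[
        2x_{ab} \ = \ D_2D_3+D_2'D_3'+x_{cd}+x_{cd'}
        \ = \ D_2D_3+D_2'D_3'+\nu_c^2-x_{dd'} .
    \]
    Multiply by $u_1$ and sum cyclically. Since $\sum u_1=0$ and
    $\sum u_1\nu_c^2=-u_1u_2u_3$, the result is
    \[
        \sum u_1x_{ab} \ = \ \sum u_1D_2D_3+\sum u_1u_2D_3+u_1u_2u_3
        \ = \ D_1'D_2'D_3'-D_1D_2D_3,
    \]
    as required. The function $w$ is alternating. Computing $w_{abd}$ with $c$
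    as the fourth index gives
    \[
        2(w_{abc}-w_{abd}) \ = \ 2D_1D_2D_3-2D_1x_{ab}
        -D_2(x_{bc}-x_{ad})-D_3(x_{ca}-x_{bd}) \ = \ -2D_1x_{ab}.
    \]
    This is~\eqref{eqn:C2}. Lemma~\ref{lem:star} provides $p$, and $p$ has no
    quadratic term because $x=x(m)$.
\end{proof}

The next proposition is where the cubic curve enters.

\begin{prop}\label{prop:WtoC}
    Let $R\in W_n$ come from the solution $r$. Then there is a chord system,
    depending continuously on $R$, with $x_{ab}=-r_{ab}r_{ba}$,
    $\ell_{abc}(0)=R_{abc}-1$, and $p(0)=1$.
\end{prop}
\begin{proof}
    Define $D(ab;cd):=(R_{abc}-R_{abd})/(r_{ab}r_{ba})$, so that
    \begin{equation}\label{eqn:Dr}
        r_{ba}\,D(ab;cd) \ = \ r_{bc}r_{ca}-r_{bd}r_{da}.
    \end{equation}
    By~\eqref{eqn:cubic} we have
    $2(R_{abc}-R_{abd})=R_{abc}R_{bad}-R_{abd}R_{bac}$, and hence
    \[
        2D(ab;cd) \ = \ r_{ad}r_{db}r_{bc}r_{ca}-r_{ac}r_{cb}r_{bd}r_{da}.
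    \]
    This shows that $D$ has the symmetries~\eqref{eqn:sym}. Put
    $2m_{abc}:=D_1+D_2+D_3$. Replacing $d$ by $d'$ changes this sum by
    $-D(dd';ab)-D(dd';bc)-D(dd';ca)$, which telescopes to $0$. So $m$ is well
    defined. By~\eqref{eqn:sym} it is alternating, it satisfies
    $m_{abc}-m_{abd}=D(ab;cd)$, and it is a cocycle. Thus
    $\ell_{abc}(t)=m_{abc}t+R_{abc}-1$ is alternating and
    satisfies~\eqref{eqn:C2}.

    Applying~\eqref{eqn:Dr} to $D_2=D(cb;da)=D(ad;cb)$ gives
    \[
        r_{bc}D_2=r_{bd}r_{dc}-r_{ba}r_{ac}
        \qquad\text{and}\qquad
        r_{da}D_2=r_{dc}r_{ca}-r_{db}r_{ba}.
    \]
    Therefore
    \[
        r_{ba}D_1D_2 \ = \ r_{ca}(r_{bc}D_2)-r_{bd}(r_{da}D_2)
        \ = \ r_{ba}(r_{bd}r_{db}-r_{ca}r_{ac}),
    \]
    which is~\eqref{eqn:star}. Lemma~\ref{lem:star} provides $p$, and
    $p(0)=(R_{abc}-1)^2+R_{abc}R_{acb}=1$.
\end{proof}

Conversely, a chord system yields a one-parameter family of points of $W_n$.

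\begin{prop}\label{prop:CtoW}
    Given a chord system and a real number $X>\max x_{ab}$, we have $p(X)>0$.
    With $Y=\sqrt{p(X)}$, the numbers
    \begin{equation}\label{eqn:RXY}
        R_{abc} \ = \ 1+\ell_{abc}(X)/Y
    \end{equation}
    form a point of $W_n$.
\end{prop}
\begin{proof}
    Put $t_{ab}=X-x_{ab}>0$ and $A_{abc}=Y+\ell_{abc}(X)$.
    By~\eqref{eqn:C1}, $p(X)>\ell_{abc}(X)^2$, so that $A_{abc}>0$, and
    $A_{abc}A_{acb}=t_{ab}t_{bc}t_{ca}$. Hence the symmetric part of $\log R$
    is a sum over the three pairs. Also $R_{abc}+R_{acb}=2$. It remains to show
    that the alternating part of $\log R$ is a cocycle.

    By~\eqref{eqn:C2} we have $A_{bad}=A_{bac}+D_1t_{ab}$. This gives the first
    of the identities
    \[
        A_{abc}A_{bad}=t_{ab}(t_{bc}t_{ca}+D_1A_{abc}),\qquad
        A_{cdb}A_{dca}=t_{cd}(t_{db}t_{bc}+D_1A_{cdb}),
    \]
    and the second follows by relabelling, as $D(cd;ba)=D_1$. The two brackets
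    differ by $t_{bc}(x_{bd}-x_{ca}+D_1D_2)$, which is $0$
    by~\eqref{eqn:star}. Thus
    \begin{equation}\label{eqn:four}
        A_{abc}A_{bad}/t_{ab} \ = \ A_{cdb}A_{dca}/t_{cd}.
    \end{equation}
    Dividing~\eqref{eqn:four} by the same equation with $c$ and $d$ exchanged
    gives the cocycle relation for $\log(A_{abc}/A_{bac})$.
\end{proof}

\begin{thm}\label{thm:cone}
    Formula~\eqref{eqn:RXY}, applied to the reduced chord system of $m$ and to
    $X=1$, is a homeomorphism from
    $U_n':=\{m\in U_n: x_{ab}(m)<1\text{ for all }a,b\}$ onto $W_n$. In
    particular, $W_n$ is homeomorphic to $U_n$ and contractible.
\end{thm}
\begin{proof}
    Consider pairs of a chord system and a number $X>\max x_{ab}$. The
    coordinate changes $(x,y)\mapsto(\lambda^2x+s,\lambda^3y)$ with $\lambda>0$
    act on these pairs and preserve~\eqref{eqn:RXY}. In a reduced system we
    have $3\max x_{ab}\ge m_{abc}^2\ge0$, and so $X>0$. Hence each orbit
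    contains exactly one reduced system with $X=1$, and by
    Proposition~\ref{prop:U} the orbits correspond to the points of $U_n'$.

    Each orbit also contains exactly one pair with $X=0$ and $p(0)=1$. For
    this pair, $w_{abc}=R_{abc}-1$ and $R_{abc}R_{acb}=-x_{ab}x_{bc}x_{ca}$.
    So $R$ determines $x$, by Lemma~\ref{lem:triples} applied to $\log(-x)$,
    and then $m$, by~\eqref{eqn:C2} and~\eqref{eqn:chain}. Thus the map is
    injective. By Proposition~\ref{prop:WtoC} it is surjective with continuous
    inverse.

    Finally, $M(m)=\max x_{ab}(m)$ is nonnegative and homogeneous of degree
    $2$ on $U_n$. Hence $m\mapsto m/\sqrt{1+M(m)}$ is a homeomorphism
    $U_n\to U_n'$, and the cone $U_n$ is contractible.
\end{proof}

The apex $m=0$ corresponds to $R\equiv1$, that is, to $\Delta_{n,k}$ itself.

\subsection{A singular point}

We detect the failure of the manifold property by means of a symmetry of order
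five.

\begin{prop}\label{prop:sing}
    For $n\ge6$, the cone $U_n$ is not a topological manifold.
\end{prop}
\begin{proof}
    Let $\Z/5$ permute $1,\dots,5$ cyclically. In this proof $i,j\le5$ and
    $b,c,d\ge6$. An invariant cocycle is $\delta\mu$ for a unique invariant
    $\mu$ with $\mu_{ic}=0$. Its coordinates are $s=\mu_{i,i+1}$ and
    $s'=\mu_{i,i+2}$, with indices modulo $5$, and the $\mu_{cd}$. For any
    triple, let $h$ be the second elementary symmetric function of the three
    summands of $\delta\mu$. Expanding the square shows that
    $\delta\mu\in U_n$ if and only if $h$ is the sum of a symmetric function
    $u$ over the three pairs.

    Such a $u$ is unique and hence invariant. Since $h_{ijc}=h_{icd}=0$, it
    must satisfy $u_{ic}=v$ and $u_{ij}=u_{cd}=-2v$ for a constant $v$. So the
    condition is that $h$ takes one and the same value $\varepsilon$ on all
    triples in $\{1,\dots,5\}$ and all triples in $\{6,\dots,n\}$. The former
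    give
    \[
        \varepsilon \ = \ s^2-2ss' \ = \ s'^2+2ss'.
    \]
    Thus $(s,s')$ lies on the union $\Gamma$ of the two distinct real lines
    defined by $s^2-4ss'-s'^2=0$.

    Let $m^0\in U_n$ be the point with $s=s'=0$ and $\mu_{cd}=1/(c-d)$. Near
    $m^0$, the numbers $\xi_c=\mu_{c6}$ for $c\ge7$ are distinct, and
    $h_{6cd}=\varepsilon$ is equivalent to
    $\mu_{cd}=(\xi_c\xi_d+\varepsilon)/(\xi_d-\xi_c)$. The remaining equations
    $h_{bcd}=\varepsilon$ then hold identically. Indeed, for $\varepsilon>0$
    and $\xi_c=\sqrt\varepsilon\cot\theta_c$ we get
    $\mu_{cd}=\sqrt\varepsilon\cot(\theta_c-\theta_d)$, and they are the
    addition formula for the cotangent. Hence near $m^0$ the fixed point set is
    homeomorphic to $\Gamma\times\R^{n-6}$. Its local homology at $m^0$ is
    $\Z^3$, concentrated in one degree.

    Let $L$ be the intersection of $U_n$ with a small invariant sphere around
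    $m^0$, and let $L'\subseteq L$ be the fixed point set. By the local conic
    structure of semialgebraic sets~\cite[Section~9.3]{BCR}, we have
    $\chi(L')-1=\pm3$. If $U_n$ were a manifold at $m^0$, then
    $\chi(L)-1=\pm1$. But $\Z/5$ acts freely on $L\setminus L'$, so that
    $\chi(L)\equiv\chi(L')\pmod 5$. This is a contradiction.
\end{proof}

\section{Elliptic hypersimplices and their degenerations}\label{sec:elliptic}

Let $U_n^\circ\subset U_n$ be the open set of those $m$ whose cubic $p$ has
simple roots. In this case $y^2=p(x)$ is an elliptic curve $E$, with origin $O$
at infinity. We write $E(\C)=\C/\Lambda$ with $(x,y)=(\wp,-\wp'/2)$, and
$\zeta,\sigma$ for the other Weierstrass functions; see~\cite[Chapter~XX]{WW}.

We have $Q_{ba}=-Q_{ab}$ and $Q_{ab}+Q_{bc}+Q_{ca}=O$. Hence $Q_{ab}=z_a-z_b$
for unique distinct points $z_1,\dots,z_n\in E(\R)$ with $z_n=O$. Conversely,
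given $n$ distinct real points, let $y=\ell_{abc}(x)$ be the line that meets
$E$ in $z_a-z_b$, $z_b-z_c$, and $z_c-z_a$. Then~\eqref{eqn:C1}
and~\eqref{eqn:C2} hold. By the addition theorem for $\zeta$, the slope is
\[
    m_{abc} \ = \ \zeta(z_a-z_b)+\zeta(z_b-z_c)+\zeta(z_c-z_a),
\]
which is a cocycle. Therefore $U_n^\circ$ is homeomorphic to the space of
tuples $(p,z_1,\dots,z_{n-1})$, which is a manifold of dimension
$2+(n-1)=n+1$.

\begin{prop}\label{prop:dense}
    The set $U_n^\circ$ is dense in $U_n$.
\end{prop}
\begin{proof}
    Let $m\in U_n\setminus U_n^\circ$. Translating $t$ does not affect slopes,
    so we may assume that $p=t^2(t+\alpha)$. The curve is singular at
    $o=(0,0)$. Its nonsingular real points form a group $G$ under the chord and
    tangent law~\cite[Section~III.2]{Sil}. They are parametrized by $\mu=y/x$
    as $(\mu^2-\alpha,\mu^3-\alpha\mu)$ with $\mu^2\neq\alpha$, where $O$ has
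    $\mu=\infty$. Substituting this into the equation of a line of slope
    $\lambda$ that avoids $o$, we see that its three intersection points
    satisfy
    \begin{equation}\label{eqn:vieta}
        \mu_1+\mu_2+\mu_3=\lambda
        \qquad\text{and}\qquad
        \mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1=-\alpha .
    \end{equation}

    Write $a\sim b$ if $x_{ab}\neq0$, and also $a\sim a$. If $x_{ca}=0$,
    then~\eqref{eqn:C1} gives $\ell_{abc}(0)=0$. So $t^2$ divides
    $p-\ell_{abc}^2$, and $x_{ab}x_{bc}=0$. Hence $\sim$ is an equivalence
    relation. Within each class we can write $Q_{ab}=z_a-z_b$ with distinct
    $z_a\in G$, and we put $\mu_{ab}=\mu(Q_{ab})$. By~\eqref{eqn:vieta}
    and~\eqref{eqn:C1},
    \begin{equation}\label{eqn:types}
        \begin{aligned}
        m_{abc} \ &= \ \mu_{ab}+\mu_{bc}+\mu_{ca} && \text{if } a\sim b\sim c,\\
        m_{abc} \ &= \ \mu_{ab} && \text{if } a\sim b\not\sim c,\\
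        m_{abc}^2 \ &= \ \alpha && \text{if $a,b,c$ lie in three different classes.}
        \end{aligned}
    \end{equation}
    For small $\varepsilon\neq0$, the curve $E_\varepsilon$ given by
    $y^2=p(x)+\varepsilon$ is smooth. Every $z_a\in G$ is a limit of points
    $z_a^\varepsilon\in E_\varepsilon(\R)$. At nonsingular points, chords,
    tangents, and the group law depend continuously on the points and on the
    curve.

    \emph{Case 1: there is one class.} The cocycles of the configurations
    $(E_\varepsilon,z^\varepsilon)$ converge to $m$. This argument applies to
    the cocycle of any $n$ distinct points of $G$.

    \emph{Case 2: $\alpha<0$ and there are several classes.}
    By~\eqref{eqn:types} there are exactly two. For small $\varepsilon>0$, the
    curve $E_\varepsilon(\R)$ has a second component, an oval that shrinks to
    $o$, while the $z^\varepsilon_a$ lie on the identity component. Add one
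    fixed point of this oval to all $z_b^\varepsilon$ in the second class.
    Differences within a class are unchanged. Differences between the classes
    lie on the oval and tend to $o$. By~\eqref{eqn:types}, all slopes converge
    to those of $m$.

    \emph{Case 3: $\alpha=\kappa^2$ with $\kappa\ge0$.} For $a,b,c$ in three
    classes, the value $m_{abc}=\pm\kappa$ depends only on the classes. Indeed,
    if $a\sim d$, then $m_{abc}-m_{dbc}=m_{adc}-m_{adb}=0$. By
    Lemma~\ref{lem:triples}(ii), we can number the classes so that
    $m_{abc}=\kappa$ whenever the class numbers satisfy $\nu_a<\nu_b<\nu_c$.
    Put $\mu_{ab}=-\mu_{ba}=\kappa$ for $\nu_a<\nu_b$. Then $m=\delta\mu$
    by~\eqref{eqn:types}.

    By~\eqref{eqn:vieta}, the function $1/\mu$ is an isomorphism
    $G\to(\R,+)$ if $\kappa=0$, and $(\mu+\kappa)/(\mu-\kappa)$ is an
    isomorphism $G\to\R^\times$ if $\kappa>0$. So there is $\gamma\in G$ with
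    $\mu(z+N\gamma)\to\pm\kappa$ as $N\to\pm\infty$, for each $z\in G$. For
    large $N$ the $n$ points $z_a-N\nu_a\gamma$ are distinct, and their
    cocycles converge to $\delta\mu=m$. By Case~1, each of these cocycles lies
    in the closure of $U_n^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Corollary~\ref{cor:W}, $\Rel_{n,k}$ is rationally equivalent to $W_n$.
    By Theorem~\ref{thm:cone} it is homeomorphic to $U_n$ and contractible. By
    Proposition~\ref{prop:dense} it has a dense open subset that is a manifold
    of dimension $n+1$, so this semialgebraic set has pure dimension $n+1$. By
    Proposition~\ref{prop:sing} it is not a manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
    By Theorem~\ref{thm:cone} and Proposition~\ref{prop:dense}, the
    points~\eqref{eqn:RXY} that come from smooth curves form a dense open
    subset of $W_n\cong\Rel_{n,k}$. We show that they are the elliptic
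    hypersimplices.

    If $X>\max x_{ab}$, then $p>0$ on $[X,\infty)$. So
    $(X,Y)=(\wp(\eta),-\wp'(\eta)/2)$ for a unique $0<\eta<\omega/2$. The
    function $\wp$ decreases on $(0,\omega/2]$, and its values on the second
    component, if there is one, are smaller still. Hence $X>\wp(z_a-z_b)$ says
    that $z_a$ and $z_b$ lie on different circles or have distance more than
    $\eta$. That is, the arcs $[z_i-\eta,z_i]$ are disjoint. Conversely, if the
    arcs are disjoint, then two of them share a circle, so $\eta<\omega/2$ and
    $X>\max x_{ab}$.

    Lift the $z_i$ to $\C$ and put
    \[
        \tilde r_{ab}=\frac{\sigma(z_a-z_b+\eta)}{\sigma(z_a-z_b)\,\sigma(\eta)},
        \qquad
        \vartheta_I(u)=\prod_{j\in I}\sigma(u-z_j+\eta)\prod_{j\notin I}\sigma(u-z_j).
    \]
    The $\vartheta_I$ are sections of one line bundle of degree $n$, with
    divisors $H_I$. Since $\sigma$ is odd, the matrix with entries
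    $\vartheta_I(z_i)$ and $\vartheta_I(z_i-\eta)$ is a row scaling of
    $S_k(\tilde r)$. Furthermore, we have the classical identity
    \[
        \tilde r_{ab}\,\tilde r_{bc}\,\tilde r_{ca} \ = \ Y+\ell_{abc}(X)
        \ = \ Y R_{abc}.
    \]
    Indeed, as functions of $\eta$ both sides are elliptic, have a single pole
    with leading term $\eta^{-3}$, and vanish at $-Q_{ab},-Q_{bc},-Q_{ca}$.

    Now replace the $\vartheta_I$ by real sections with the same divisors, and
    evaluate them in real trivializations at the $2n$ endpoints. The resulting
    real pattern matrix satisfies~\eqref{eqn:ratio} with the
    numbers~\eqref{eqn:RXY}. By Lemma~\ref{lem:unique}, it is a real scaling of
    the slack matrix with these invariants. In particular it has rank $n$, the
    dimension of the space of sections. So, after sign changes, the sections
    and the evaluation functionals are the extreme rays and the facet normals
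    of the cone over this realization.
\end{proof}

\subsection{The birational type}

We take the Zariski closure $V_n$ of $\Rel_{n,k}$ in the coordinates $R_{abc}$.
By Corollary~\ref{cor:W}, any rationally equivalent model gives the same
birational type.

\begin{proof}[Proof of Corollary~\ref{cor:bir}]
    A point of $\M_{1,n+1}$ is a complex elliptic curve with distinct points
    $z_1,\dots,z_n,\eta$, where $z_n=O$. Writing $\eta=(X,Y)$,
    formula~\eqref{eqn:RXY} defines a rational map on $\M_{1,n+1}$, since it
    does not depend on the choice of the equation $y^2=p(x)$ with $p$ monic.
    The closure of the image is irreducible and has dimension at most $n+1$. It
    contains $V_n$ by Theorem~\ref{thm:elliptic}, and $\dim V_n=n+1$. So the two
    varieties are equal.

    For a general point of $\M_{1,n+1}$, choose the equation so that
    $\eta=(0,1)$. This fixes the coordinate $x$ up to a cube root of unity. The
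    derivation of~\eqref{eqn:four} is valid over $\C$. Together with
    $R_{abc}R_{acb}=-x_{ab}x_{bc}x_{ca}$, it shows that $R$ determines the
    $x_{ab}$ up to a common cube root of unity. Then $w=R-1$, \eqref{eqn:C2},
    \eqref{eqn:chain}, and~\eqref{eqn:C1} determine the lines, the curve, and
    the points $z_a=Q_{an}$. Hence the map is generically injective and thus
    birational onto $V_n$.

    Finally, $\M_{1,N}$ is rational for $N\le10$ by Belorousski~\cite{Bel}. For
    $N\ge11$ it has nonnegative Kodaira dimension by Bini and
    Fontanari~\cite{BF}, and so it is not unirational.
\end{proof}

Following~\cite{GPS}, a realization is \Defn{$FG$-generic} if neither the
hyperplanes of its $F$-facets nor those of its $G$-facets have a common point
in projective space.

\begin{cor}\label{cor:FG}
    For $3\le k\le n-3$, the $FG$-generic realizations are dense in
    $\Rel_{n,k}$.
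\end{cor}
\begin{proof}
    The $F$-hyperplanes of an elliptic hypersimplex have a common point if and
    only if $\sum_i(z_i)\in|H|$, that is, if $k\eta=O$. Likewise, the
    $G$-hyperplanes have one if and only if $(n-k)\eta=O$. A small change of
    $\eta$ avoids both.
\end{proof}

It is shown in~\cite[Theorem~4.1]{GPS} that $FG$-generic realizations with
$n\ge6$ have extension complexity $2n$. The openness of this property and its
density for $k=2$ are also in~\cite[Section~1.4]{GPS}. So
Corollary~\ref{cor:FG} gives the conjecture made there, that extension
complexity $2n$ holds on a dense open subset of $\Rel_{n,k}$ for all $n\ge5$
and $2\le k\le n-2$.

\section{The psd minimal hypersimplices}\label{sec:psd}

We use three results of Gouveia, Robinson, and
Thomas~\cite[Sections~3 and~4]{GRT}. A $d$-polytope is psd minimal if and only
if its slack matrix has a real entrywise square root of rank $d+1$. Faces of psd
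minimal polytopes are psd minimal. An octahedron is psd minimal if and only if
at least two of its three equatorial quadrilaterals are planar.

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
    Put $r^q_{ab}=q$ if $b<a$ and $r^q_{ab}=1$ otherwise. The left-hand side
    of~\eqref{eqn:cubic} equals $q+q^2$ for all triples. Multiplying $r$ by a
    constant only rescales the rows of $S_k(r)$, so $S_k(r^q)$ is a slack
    matrix by Proposition~\ref{prop:suff}. It belongs to $\Delta_{n,k}(q)$: at
    the vertices of this polytope, its rows are the values of the affine
    functions
    \[
        x_i \qquad\text{and}\qquad
        q^{-k}\bigl(1+(q-1)(x_1+\dots+x_{i-1})-x_i\bigr),
    \]
    and $x_1+\dots+x_n$ is constant. The positive square root of $S_k(r^q)$ is
    $S_k(r^{\sqrt q})$, which has rank $n$. Hence $\Delta_{n,k}(q)$ is psd
    minimal. Its cocycle from Proposition~\ref{prop:inv} is
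    $\tau_{abc}=-\log q$ for $a<b<c$.

    Conversely, let $P$ be a psd minimal realization with cocycle $\tau$, and
    consider an octahedral face $(K;\{a,b,c,d\})$. In the coordinates
    $f_a,f_b,f_c,f_d$, the equator $Kac,Kcb,Kbd,Kda$ has determinant
    \[
        \pm(\varphi_{ac}\varphi_{cb}\varphi_{bd}\varphi_{da}
        -\varphi_{ca}\varphi_{bc}\varphi_{db}\varphi_{ad}).
    \]
    So it is planar if and only if $\tau_{abc}=\tau_{abd}$. Thus two of the
    three numbers $D_1,D_2,D_3$ formed from $\tau$ vanish, say $D_2$ and $D_3$.
    By~\eqref{eqn:sym}, this gives $\tau_{bcd}=\tau_{abc}=\tau_{cad}$ and
    $\tau_{dab}=\tau_{dac}$. Hence $|\tau|$ is constant on the triples of each
    $4$-set, and therefore on all triples.

    By Lemma~\ref{lem:triples}(ii), after relabelling there is $q>0$ with
    $\tau_{abc}=-\log q$ for all $a<b<c$. Since $\tau$ determines $R$,
    Lemma~\ref{lem:unique} shows that $P$ is projectively equivalent to
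    $\Delta_{n,k}(q)$.
\end{proof}

The hypersimplices are the base polytopes of the uniform matroids, and by
Theorem~\ref{thm:main} and~\cite{GPS} all their realization spaces are
contractible. We do not know whether this persists for other matroids.

\begin{quest}
    Is the projective realization space of every matroid base polytope
    contractible?
\end{quest}

\end{document}
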